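\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\X}{\mathcal X}
\newcommand{\La}{\Lambda}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Chern forms as complete invariants of generic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a generic unitary connection of rank $r$ on an $n$-manifold is determined, together with its bundle, by its Chern character form, up to tensoring with a flat line bundle. This holds once $n\geq 2\log_2 r+O(\log\log r)$, and it fails for every connection when $n<2\log_2 r+2$. In the first range we classify the rank $r$ representatives of the differential $K$-theory class of a generic connection, or of a generic map to a large Grassmannian. For an arbitrary compact structure group, we show that in high dimensions a single characteristic $4$-form determines the adjoint bundle of a generic connection, with its bracket and connection.
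\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Differential $K$-theory is a refinement of $K$-theory in which every class has a Chern form, and not only a Chern character in cohomology. Hopkins and Singer \cite{HS} constructed it by homotopy theory, and it has since been given models whose cocycles are purely geometric. Simons and Sullivan \cite{SS} use vector bundles with connection. Tradler, Wilson and Zeinalian \cite{TWZ} use smooth maps to Grassmannians. In both models, cocycles are identified when they are joined by a path with exact Chern-Simons form. To understand the models, one needs to know how much of a connection survives this identification. This is the problem of classifying structured vector bundles, which is mentioned at the end of \cite[Section 3]{TWZ}.

Earlier work suggests that little survives. Simons and Sullivan, and then Pingali and Takhtajan \cite{PT}, showed that Chern-Simons forms can be prescribed at will, modulo exact forms, if the rank is allowed to grow. Datta \cite{D} used the methods of Gromov \cite{G} to prescribe the first Pontryagin form on a fixed bundle of large rank. Freed and Hopkins \cite{FH} proved that the Chern-Weil forms are the only differential forms naturally attached to a connection, which leaves open how well they distinguish connections. The closest uniqueness results that we know concern the field copy problem, studied by Mostow \cite{M} and Mostow and Shnider \cite{MS}. There one recovers a generic connection from its full, matrix valued, curvature.

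In this paper we recover the connection from the traces alone. Let $E$ be a Hermitian bundle of rank $r\geq 2$ on a closed manifold of dimension
\begin{equation}\label{eq:range}
n\geq 2\log_2 r+9\log_2\log_2 r+C_0,
\end{equation}
where $C_0$ is an absolute constant. We prove (Theorem \ref{thm:main}) that for $\nabla$ in an open dense set of unitary connections on $E$, and for \emph{every} connection $\nabla'$ on \emph{every} complex bundle $E'$,
\[
Ch(\nabla')=Ch(\nabla)\quad\Longleftrightarrow\quad (E',\nabla')\cong (E,\nabla)\otimes\lambda\ \text{ for a flat line bundle }\lambda .
\]
Thus, on a simply connected manifold, the Chern form of a generic connection determines all of its holonomy. It also determines the isomorphism class of the bundle, including the torsion and unstable invariants which are invisible in de Rham cohomology.

In section 2 we fix notation and show that \eqref{eq:range} is optimal apart from its lower order terms. If $2\leq n<2\log_2 r+2$, then every unitary connection has nontrivial deformations with vanishing Chern-Simons form.

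In section 3 we solve the problem at a point. We show that a generic matrix $F$ of $2$-forms is determined, up to conjugation and transposition, by the forms $\Tr F^k$. Deducing uniqueness in a fiber from the tangent space of the image is a standard strategy for tensor decompositions, see Chiantini and Ottaviani \cite{CO}. The work here is to compute that tangent space when $r$ is exponentially large in $n$, and to reconstruct matrix multiplication from it.

In section 4 we pass from curvatures to connections. The Bianchi identity, used as in the field copy problem, excludes the transposed solution and recovers the connection. We also treat an arbitrary compact Lie group $G$. There the form $\langle F\wedge F\rangle$ alone determines the adjoint bundle of a generic connection, as a bundle of Lie algebras with connection, if $n\geq 6\dim G+4$. Finally we describe the generic $CS$-equivalence classes in the models of \cite{SS} and \cite{TWZ}.

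We do not locate the threshold exactly between our two bounds, and we do not treat the odd part of the theory.

\section{Chern Forms and Structured Bundles}

Throughout, $M$ is a closed manifold of dimension $n$, we take $r\geq 2$, and bundle isomorphisms cover the identity of $M$. Spaces of connections and of maps have the $C^\infty$ topology. For a connection $\nabla$ with curvature $F$, and for a path of connections $\nabla_t$, put
\[
Ch(\nabla)=\sum_{k\geq0}\Big(\frac{i}{2\pi}\Big)^k\frac{\Tr F^k}{k!},\qquad
CS(\nabla_t)=\sum_{k\geq 0}\Big(\frac{i}{2\pi}\Big)^{k+1}\int_0^1\frac{\Tr(\dot\nabla_t F_t^k)}{k!}\,dt .
\]
Then $d\,CS(\nabla_t)=Ch(\nabla_1)-Ch(\nabla_0)$.

\begin{defn}[\cite{SS}]
Two unitary connections on a bundle are \emph{$CS$-equivalent} if they are joined by a path with exact Chern-Simons form. The ring $\hat K^0(M)$ is the Grothendieck ring of Hermitian bundles with unitary connection, taken modulo isomorphism and $CS$-equivalence. We write $[E,\nabla]$ for the class of $(E,\nabla)$.
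\end{defn}

A smooth map $P:M\to Gr_r(\C^N)\subset BU\times\Z$ pulls back the tautological bundle and its connection to a pair $(E_P,\nabla_P)$. By \cite[Section 3.2]{TWZ}, the assignment $P\mapsto[E_P,\nabla_P]$ extends to a bijection from the $CS$-equivalence classes of maps $M\to BU\times \Z$ to $\hat K^0(M)$.

\begin{lem}\label{lem:det}
If $[E,\nabla]=[E',\nabla']$, then $Ch(\nabla)=Ch(\nabla')$, and $\det E\cong\det E'$ as line bundles with connection.
\end{lem}
\begin{proof}
Add the same bundle with connection to both sides, so that the connections become $CS$-equivalent under an isomorphism. Their Chern forms then agree. The degree one part of $CS$ is a constant multiple of the difference of the determinant connections. It is exact, so these are gauge equivalent. Now cancel the contribution of the added bundle.
\end{proof}

\subsection{Deformations in large rank}

The Chern-Simons form is linear in a single component of the connection. Varying one component at a time, as in convex integration \cite{G}, gives the following.

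\begin{prop}\label{prop:flex}
Let $n\geq2$ and $r^2>2^{n-2}$. Every unitary connection $\nabla$ of rank $r$ lies on a line of unitary connections $\nabla_s=\nabla+sa$ along which the Chern-Simons form vanishes, such that for all but at most two values of $s$ the connection $\nabla_s$ is not isomorphic to any twist of $\nabla$ by a flat line bundle.
\end{prop}
\begin{proof}
Work in a coordinate ball. For $u\in\mathfrak u(E)$, the form $i^{k+1}\Tr(uF^k)$ is real. The equations $dx_1\wedge\Tr(uF^k)=0$, $k\geq 0$, are therefore at most $2^{n-2}$ real linear conditions on $u$. On an open set where their rank is maximal they have a smooth nowhere vanishing solution $u$. Choose a function $\chi$ with compact support in this set, such that $\chi=0$ and $d\chi=dx_2$ at some point $x_0$. Put $a=\chi u\,dx_1$.

Since $F_s=F+s\nabla(\chi u)\wedge dx_1$, we have $\Tr(aF_s^k)=\Tr(aF^k)=0$ for all $k$. So the Chern-Simons form vanishes. The number $\Tr\big(F_s(\partial_1,\partial_2)^2\big)$ at $x_0$ is unchanged by isomorphisms and flat twists. It is a quadratic polynomial in $s$, with leading coefficient $\Tr u(x_0)^2<0$.
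\end{proof}

\section{Recovering the Curvature at a Point}

Let $V$ be a complex vector space with basis $\theta_1,\dots,\theta_n$, where $n\geq 6$, and let $\La$ be its exterior algebra. We omit wedge signs. For a set $I$ of indices, let $x|_I$ denote the result of setting $\theta_i=0$ for $i\in I$, and let $V_I$ be the span of the other basis vectors. Note that $\theta_ix=0$ if and only if $x|_i=0$.

We treat two settings together. Each consists of a complex vector space $\g$ with a nondegenerate symmetric form, a Lie algebra $\h$ of endomorphisms of $\g$, and polynomial maps $\Phi$ and $R$ on $\X=\La^2\otimes\g$.
\begin{itemize}
\item[(C)] $\g=\mathfrak{gl}_r(\C)$ with $\langle x,y\rangle=\Tr(xy)$, and $\h=\ad\g$. We put $\Phi(F)=\sum_{k\geq1}\Tr F^k/k$ and $R(F)=(1-F)^{-1}=\sum_{k\geq 0}F^k$.
\item[(Q)] $\g$ has dimension $q$, and $\h=\mathfrak{so}(\g)$. We put $\Phi(F)=\frac12\langle F,F\rangle$ and $R(F)=F$.
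\end{itemize}
For $a\in\La\otimes\g$ let $\tau_F(a)=\langle a,R(F)\rangle$. The restriction of $\tau_F$ to $\X$ is the derivative of $\Phi$ at $F$, and it vanishes on $\h F$. We denote its image by $T_F$.

\subsection{Infinitesimal rigidity and division}

\begin{defn}
An element $F\in\X$ is \emph{infinitesimally rigid} if $\xi\mapsto\xi F$ is an isomorphism from $\h$ onto $\X\cap\ker\tau_F$. It is \emph{good} if $F|_I\in\La^2V_I\otimes\g$ is infinitesimally rigid whenever $|I|\leq4$.
\end{defn}

Both conditions are Zariski open. So if infinitesimally rigid elements exist in each of the dimensions $n-4,\dots,n$, then the good elements form a dense open subset of $\X$.

\begin{lem}\label{lem:low}
If $F$ is good and $|I|\leq3$, then $\tau_{F|_I}$ is injective on $V_I\otimes\g$ and on $\g$. In particular, the coefficients of $R(F)|_I$ span $\g$.
\end{lem}
\begin{proof}
Let $\alpha\in V_I\otimes\g$ be in the kernel and let $j\notin I$. Then $\theta_j\alpha=\xi F|_I$ for some $\xi\in\h$. Setting $\theta_j=0$ gives $\xi F|_{I\cup\{j\}}=0$, so $\xi=0$. Hence $\theta_j\alpha=0$ for all $j\notin I$, and $\alpha=0$. For $x\in\g$ in the kernel, apply this to $\theta_jx$.
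\end{proof}

The space $T_F$ is the product of $\La^2$ with the span of the entries of $R(F)$. The next lemma allows us to divide by $\La^2$.

\begin{lem}\label{lem:div}
Suppose that $F$ is good and $T_{F'}\subset T_F$. Then there is a unique linear map $L:\g\to\g$ such that
\begin{equation}\label{eq:L}
R(F')|_{ij}=L\big(R(F)|_{ij}\big)\qquad\text{for all }i\neq j.
\end{equation}
\end{lem}
\begin{proof}
Let $y\in\g$ and $w=\tau_{F'}(y)$. For $i\neq j$ we have $\theta_i\theta_jw\in T_{F'}$, so $\theta_i\theta_jw=\tau_F(a)$ for some $a\in\X$. Setting $\theta_i=0$ and using the infinitesimal rigidity of $F|_i$, we get $a|_i=\xi F|_i$ with $\xi\in\h$. After subtracting $\xi F$, we may assume that $a=\theta_i\alpha$ with $\alpha\in V_i\otimes\g$. Then
\[
\theta_j\,w|_i=\tau_{F|_i}(\alpha).
\]
Setting $\theta_j=0$ and using Lemma \ref{lem:low}, we get $\alpha=\theta_jx_{ij}$ with $x_{ij}\in\g$. Hence $w|_{ij}=\tau_F(x_{ij})|_{ij}$.

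By Lemma \ref{lem:low} this equation determines $x_{ij}$, so $x_{ij}=x_{ji}$. Setting also $\theta_k=0$ gives $x_{ij}=x_{ik}$. Thus all the $x_{ij}$ are equal to one element $x$, which depends linearly on $y$. Let $L$ be the adjoint of $y\mapsto x$. Uniqueness follows from Lemma \ref{lem:low}.
\end{proof}

Suppose that good elements exist, and let $Y$ be the Zariski closure of $\Phi(\X)$. It is irreducible of dimension
\[
\rho=\dim\X-\dim\h ,
\]
since this is the rank of $d\Phi$ on a dense open set. If $F$ is good and $\Phi(F)$ is a smooth point of $Y$, then $T_F$ is the tangent space of $Y$ at that point. So Lemma \ref{lem:div} applies to \emph{every} $F'$ with $\Phi(F')=\Phi(F)$. This already settles the quadratic setting.

We will use the following form of the linear Lefschetz theorem. If $\phi$ is a nondegenerate $2$-form in $2p$ variables and $j+k\leq p$, then multiplication by $\phi^k$ is injective in degree $j$.

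\begin{prop}\label{prop:Q}
In setting \textup{(Q)}, let $n\geq 6q+4$. There is a nonempty Zariski open set of good $F$ such that every $F'$ with $\Phi(F')=\Phi(F)$ equals $LF$ for some $L\in O(\g)$.
\end{prop}
\begin{proof}
We first give an infinitesimally rigid element in any dimension at least $6q$. Write the space as $B_0\oplus B_1\oplus\dots\oplus B_q$, where $B_1,\dots,B_q$ have dimension $6$. In an orthonormal basis of $\g$, take $F=(f_1,\dots,f_q)$ with $f_i\in\La^2B_i$ nondegenerate. Decompose a relation $\sum a_if_i=0$ by the degrees in the summands. If the degree is at least two in exactly one $B_i$ with $i\geq1$, then only $a_if_i$ contributes, and the corresponding component of $a_i$ vanishes by the Lefschetz theorem. In degree $(2,2)$ with respect to $B_i$ and $B_j$, where $i,j\geq1$, the components of $a_i$ and $a_j$ must be $cf_j$ and $-cf_i$ for some scalar $c$. So the relations are exactly $\mathfrak{so}(\g)F$, and the $f_i$ are linearly independent.

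Now let $F$ be good with $\Phi(F)$ a smooth point of $Y$, and let $\Phi(F')=\Phi(F)$. Lemma \ref{lem:div} gives $F'=LF$. Then $(L^*L-1)F$ lies in $\ker\tau_F$, and so equals $\xi F$ with $\xi$ skew. The coefficients of $F$ span $\g$. Hence $L^*L-1$ is both symmetric and skew, and vanishes.
\end{proof}

\subsection{An infinitesimally rigid curvature}

For the rest of this section we are in setting (C). Our example will be a diagonal matrix of $2$-forms $f_a$, perturbed using fourteen further variables. The off-diagonal entries of $R(F)$ are then governed by the products $(1-f_a)^{-1}(1-f_b)^{-1}$. The main step is to make these $\binom r2$ products as independent as possible using only about $2\log_2r$ variables.

\begin{defn}\label{def:n}
Let $m(r)$ be the least integer such that
\begin{equation}\label{eq:m}
(r-1)\binom m2^2<\binom{m}{2\lfloor m/4\rfloor}\qquad\text{for all }m\geq m(r),
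\end{equation}
and let $n(r)=2m(r)+18$.
\end{defn}

Note that $m(r)\geq 8$. The right side of \eqref{eq:m} is at least a constant multiple of $2^m/\sqrt m$. So \eqref{eq:m} holds once $2^m m^{-9/2}$ exceeds a constant multiple of $r$, and
\[
n(r)\leq 2\log_2r+9\log_2\log_2r+C_0
\]
for an absolute constant $C_0$.

The next lemma uses irreducibility to separate tangent spaces, an idea which appears in a sharper form in \cite{BC}.

\begin{lem}\label{lem:avg}
Let $\dim J=m\geq m(r)$ and $d=\lfloor m/4\rfloor$. There are $\phi_1,\dots,\phi_r\in\La^2J$ of maximal rank such that $(\beta_a)\mapsto\sum_a\beta_a\phi_a^{d-1}$ is injective on $(\La^2J)^r$, and also on $J^r$.
\end{lem}
\begin{proof}
Let $\phi$ have maximal rank. Since $d+1\leq\lfloor m/2\rfloor$, the Lefschetz theorem shows that $T=\phi^{d-1}\La^2J$ has dimension $\binom m2$. (For odd $m$, write $\phi\in\La^2J'$ with $J=J'\oplus\C\theta$, and apply it in degrees one and two on $J'$.)

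Fix a Hermitian metric on $J$, and write $\pi_Z$ for the orthogonal projection onto a subspace $Z\subset\La^{2d}J$. The group $U(J)$ acts irreducibly on $\La^{2d}J$. By Schur's lemma,
\[
\int_{U(J)}\Tr(\pi_{gT}\pi_Z)\,dg=\frac{\dim T\cdot\dim Z}{\binom m{2d}} .
\]
This is less than $1$ if $\dim Z\leq(r-1)\binom m2$. The integrand is at least $1$ whenever $gT\cap Z\neq0$. We may therefore choose $g_1,\dots,g_r$ successively so that the sum of the $g_aT$ is direct, and put $\phi_a=g_a\phi$. The claim for $J^r$ follows on multiplying a relation by an arbitrary element of $J$.
\end{proof}

\begin{lem}\label{lem:prod}
Let $\dim J\geq2m(r)$. There are $f_1,\dots,f_r\in\La^2J$ such that, with $R_a=(1-f_a)^{-1}$, the following hold.
\begin{enumerate}
\item For $a\neq b$, the form $f_a-f_b$ has rank greater than two.
\item If $\sum_a\beta_aR_a=0$ with $\beta_a\in\La^2J$, then all $\beta_a$ vanish.
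\item If $\sum_{a<b}\beta_{ab}R_aR_b+\sum_ac_aR_a=0$ with $\beta_{ab}\in\La^2J$ and $c_a\in\C$, then each $\beta_{ab}$ is a scalar multiple of $f_a-f_b$.
\item Neither the $R_a$, nor the products $R_aR_b$ with $a<b$, satisfy a nontrivial linear relation with coefficients in $\C$, or with coefficients in $J$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $J=J_1\oplus J_2$ with both dimensions at least $m(r)$, so that $\La J$ is bigraded. Lemma \ref{lem:avg} gives forms $\phi_a$ on $J_1$ and $\psi_a$ on $J_2$, with integers $d$ and $e$. For small $s\neq0$ put
\[
f_a=s^a\phi_a+s^{-a}\psi_a .
\]
For $a<b$, the $J_1$-part of $s^{-a}(f_a-f_b)$ tends to $\phi_a$ as $s\to0$. This gives (1).

Write each $2$-form as $\beta=\beta'+\beta''+\beta'''$, in bidegrees $(2,0)$, $(0,2)$ and $(1,1)$. For (2), take the components of the relation in bidegrees $(2d,0)$, $(0,2e)$ and $(2d-1,1)$. By Lemma \ref{lem:avg} they give $\beta_a'=0$, $\beta_a''=0$ and $\beta_a'''=0$, respectively.

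For (3), the identities
\begin{equation}\label{eq:pf}
(f_a-f_b)R_aR_b-R_a+R_b=0
\end{equation}
are $\binom r2$ independent relations of the given type. It suffices to show that the space of relations has dimension at most $\binom r2$. For $a<b$, the component of $R_aR_b$ in bidegree $(2i,2j)$ is
\[
s^{ai-bj}\big(\phi_a^i\psi_b^j+O(s)\big).
\]
Indeed, each factor $\phi_b$ in place of $\phi_a$, or $\psi_a$ in place of $\psi_b$, costs a factor $s^{b-a}$. The component of $R_a$ in bidegree $(2d,2e)$ is a nonzero multiple of $\phi_a^d\psi_a^e$.

Keep only the equations in bidegrees $(2d,2e)$ and $(2d-1,2e-1)$. After rescaling each of $\beta_{ab}',\beta_{ab}'',\beta_{ab}''',c_a$ by a nonzero factor, we obtain a linear system which is polynomial in $s$. At $s=0$ it reads
\begin{gather*}
\sum_{a<b}\Big(\beta'_{ab}\phi_a^{d-1}\otimes\psi_b^e+\phi_a^d\otimes\beta''_{ab}\psi_b^{e-1}\Big)+\sum_ac_a\,\phi_a^d\otimes\psi_a^e=0,\\
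\sum_{a<b}\beta'''_{ab}\,\phi_a^{d-1}\psi_b^{e-1}=0 .
\end{gather*}
The second equation gives $\beta'''_{ab}=0$, since it involves the tensor product of the injective maps on $J_1^r$ and $J_2^r$ from Lemma \ref{lem:avg}. In the first equation, the terms belonging to different pairs $a\leq b$ lie in the independent subspaces $\phi_a^{d-1}\La^2J_1\otimes\psi_b^{e-1}\La^2J_2$. So $c_a=0$, and $(\beta_{ab}',\beta_{ab}'')$ is a multiple of $(\phi_a,-\psi_b)$. The solution space at $s=0$ thus has dimension $\binom r2$, and for small $s$ it is no larger. This proves (3).

For (4), multiply a relation with coefficients in $J$ by an arbitrary element of $J$. The new coefficients have rank at most two, so they vanish by (1), (2) and (3). A relation with scalar coefficients reduces to this case in the same way.
\end{proof}

\begin{prop}\label{prop:inf}
If $n\geq2m(r)+14$, then there is an infinitesimally rigid $F\in\La^2\otimes\mathfrak{gl}_r(\C)$.
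\end{prop}
\begin{proof}
Write $V=J\oplus K$, where $K$ has a basis $\kappa_1,\kappa_1',\dots,\kappa_7,\kappa_7'$, and put $\eta_t=\kappa_t\kappa_t'$. Take the $f_a$ from Lemma \ref{lem:prod}. References to (1)--(4) below are to that lemma. Let $W$ be the strictly upper triangular matrix with all entries above the diagonal equal to $1$. Let $S$ be the matrix with $S_{b1}=1$ for $b>1$, and all other entries zero. Define
\[
F=\operatorname{diag}(f_a)+\sum_{t=1}^7\eta_tA_t,\qquad A_1=A_2=A_3=W,\quad A_4=A_5=A_6=W^T,\quad A_7=S.
\]
With $R=\operatorname{diag}(R_a)$ we have
\[
R(F)=R+\sum_t\eta_tRA_tR+\sum_{t\neq u}\eta_t\eta_uRA_tRA_uR+\cdots .
\]
A matrix commuting with $F$ is diagonal and commutes with $W$, so it is a scalar. It remains to show that every $\delta\in\X$ with $\tau_F(\delta)=0$ has the form $[Z,F]$.

The torus which rescales $\kappa_t$ and $\kappa_t'$ by inverse factors fixes $F$. So we may assume that $\delta$ is a weight vector.

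Suppose first that the weight is nonzero. Then $\delta=\mu\gamma$, where either $\mu$ is one basis vector of $K$ and $\gamma\in J\otimes\g$, or $\mu$ is a product of two basis vectors with different indices and $\gamma\in\g$. The coefficient of $\mu$ in $\tau_F(\delta)$ is $\sum_a\gamma_{aa}R_a$, so $\gamma_{aa}=0$ by (4). Choose $t\in\{1,2,3\}$ and $u\in\{4,5,6\}$ which do not occur in $\mu$. The coefficients of $\mu\eta_t$ and $\mu\eta_u$ are $\sum_{a<b}\gamma_{ba}R_aR_b$ and $\sum_{a<b}\gamma_{ab}R_aR_b$. By (4), $\gamma=0$.

Now suppose that the weight is zero, so that $\delta=B+\sum\eta_tX_t$ with $B\in\La^2J\otimes\g$ and $X_t\in\g$. We expand $\tau_F(\delta)$ in the $\eta_t$. The constant term gives $B_{aa}=0$, by (2). The coefficient of $\eta_t$ gives
\begin{equation}\label{eq:first}
\sum_{a\neq b}B_{ba}(A_t)_{ab}R_aR_b+\sum_a(X_t)_{aa}R_a=0 .
\end{equation}
Taking $t=1$ and $t=4$, we see from (3) that each $B_{ab}$ is a multiple of $f_a-f_b$. After subtracting a suitable $[Z,F]$, we may assume that $B=0$. Then \eqref{eq:first} and (4) show that every $X_t$ has zero diagonal.

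The coefficient of $\eta_t\eta_u$, together with (4), now gives, for $t\neq u$ and $a<b$,
\begin{equation}\label{eq:second}
(X_t)_{ba}(A_u)_{ab}+(X_t)_{ab}(A_u)_{ba}+(X_u)_{ba}(A_t)_{ab}+(X_u)_{ab}(A_t)_{ba}=0 .
\end{equation}
For $t,u\in\{1,2,3\}$ this says $(X_t)_{ba}+(X_u)_{ba}=0$. Hence $X_1,X_2,X_3$ are strictly upper triangular. In the same way $X_4,X_5,X_6$ are strictly lower triangular. The mixed pairs then give
\[
X_1=X_2=X_3=X,\qquad X_4=X_5=X_6=-X^T
\]
for a single matrix $X$. Subtracting $[Z,F]$ with $Z$ diagonal keeps $B=0$, and allows us to assume that the first row of $X$ is zero. Then \eqref{eq:second} for the pairs $(1,7)$ and $(4,7)$ gives $X_7=0$.

Finally, the coefficient of $\eta_1\eta_2\eta_7$ is
\[
2\Tr(XRWRSR)+2\Tr(XRSRWR)=2R_1\sum_{1<a<b}X_{ab}R_aR_b ,
\]
where the first trace vanishes because $SRX=0$. Since $R_1$ is invertible, (4) gives $X=0$. Hence $\delta=0$.
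\end{proof}

\subsection{From infinitesimal rigidity to uniqueness}

The entries of $F$ commute with each other, so $\Phi(F^T)=\Phi(F)$. We now show that conjugation and transposition are generically the only ambiguities. We use the theorem that a linear bijection $L$ of the algebra of complex $r\times r$ matrices satisfying $L(xy+yx)=L(x)L(y)+L(y)L(x)$ is an automorphism or an anti-automorphism \cite{H}. Such a map has the form $x\mapsto gxg^{-1}$ or $x\mapsto gx^Tg^{-1}$.

\begin{thm}\label{thm:point}
Let $n\geq n(r)$. There is a nonempty Zariski open set of $F\in\La^2\otimes\mathfrak{gl}_r(\C)$ with the following two properties.
\begin{enumerate}
\item[(a)] If $F'\in\La^2\otimes\mathfrak{gl}_r(\C)$ and $\Tr (F')^k=\Tr F^k$ for all $k$, then $F'$ is conjugate to $F$ or to $F^T$.
\item[(b)] If $\alpha\in V\otimes\mathfrak{gl}_r(\C)$ and $\alpha F=F\alpha$, then $\alpha$ is a scalar $1$-form.
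\end{enumerate}
\end{thm}
\begin{proof}
Property (b) is an open condition. It holds for
\[
F=(\theta_1\theta_2+\theta_3\theta_4)x+(\theta_5\theta_6+\theta_7\theta_8)y
\]
when $x$ and $y$ generate the matrix algebra, since the equation then forces each coefficient of $\alpha$ to commute with $x$ and $y$.

We turn to (a). By Proposition \ref{prop:inf} the good elements form a dense open set $\X^\circ$, invariant under conjugation. With $\nu=\binom n2$, we have $\rho=(\nu-1)r^2+1$.

We first show that $\Phi(\X\setminus\X^\circ)$ has dimension less than $\rho$. Let $\mathcal Z$ be an irreducible component of $\X\setminus\X^\circ$. It is invariant under conjugation. If some element of $\mathcal Z$ has scalar centralizer, then the general orbit in $\mathcal Z$ has dimension $r^2-1$, and $\dim\Phi(\mathcal Z)\leq\dim\mathcal Z-(r^2-1)<\rho$. Otherwise every element of $\mathcal Z$ is block triangular in some basis, and $\Phi$ depends only on the diagonal blocks. For block sizes $k$ and $r-k$, the resulting values of $\Phi$ form a set of dimension at most $(\nu-1)(k^2+(r-k)^2)+2<\rho$.

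So there is a dense open set $Y^\circ$ of smooth points of $Y$ whose entire preimage $\mathcal U=\Phi^{-1}(Y^\circ)$ consists of good elements. The map $\Phi:\mathcal U\to Y^\circ$ is a submersion. Let $F_0\in\mathcal U$ and $\Phi(F_0')=\Phi(F_0)$. Composing $\Phi$ with a local holomorphic section through $F_0'$, we obtain a holomorphic map $F\mapsto F'$ on a connected neighborhood $\mathcal N$ of $F_0$, such that $\Phi(F')=\Phi(F)$ and $F_0\mapsto F_0'$.

For $F\in\mathcal N$ we have $T_{F'}=T_F$. Let $L=L_F$ be given by Lemma \ref{lem:div}. By Lemma \ref{lem:low} for $F$, the map $L$ depends holomorphically on $F$. By the same lemma for $F'$, it is invertible. Define a product on $\g$ by
\[
x*y=L^{-1}\big(L(x)L(y)\big).
\]
We claim that this product does not depend on $F\in\mathcal N$.

Differentiate in a direction $\dot F=\theta_i\theta_jz$, where $z\in\g$. Such directions span $\X$. The chain rule and \eqref{eq:L} give
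\[
\tau_{F'}(\dot F')=\tau_F(\theta_i\theta_jz)=\tau_{F'}\big(\theta_i\theta_j(L^*)^{-1}z\big).
\]
Since $F'$ is infinitesimally rigid, $\dot F'=\theta_i\theta_j(L^*)^{-1}z+[Z,F']$ for some $Z\in\g$. Now set $\theta_i=\theta_j=0$. The derivative of $R(F)|_{ij}$ is zero, and the derivative of $R(F')|_{ij}$ is $[Z,R(F')|_{ij}]$. So the derivative of \eqref{eq:L} is
\[
\dot L\big(R(F)|_{ij}\big)=\big[Z,L\big(R(F)|_{ij}\big)\big].
\]
The coefficients of $R(F)|_{ij}$ span $\g$, hence $\dot L=\ad Z\circ L$. As $\ad Z$ is a derivation, the derivative of $x*y$ vanishes. This proves the claim.

Every monomial of degree at most four survives some restriction $|_{ij}$. So \eqref{eq:L} gives $F'=L(F)$ and $(F')^2=L(F^2)$, and therefore $F*F=F^2$ for all $F\in\mathcal N$. Since $*$ is constant, this is a polynomial identity in $F$, and it holds on all of $\X$. Substituting $\theta_1\theta_2x+\theta_3\theta_4y$ gives $x*y+y*x=xy+yx$ for all $x,y\in\g$. By the theorem quoted above, $L_{F_0}$ is a conjugation, possibly composed with transposition. Since $F_0'=L_{F_0}(F_0)$, this proves (a).
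\end{proof}

\section{Recovering the Connection}

A generic curvature may cross the exceptional set of Theorem \ref{thm:point}, so that theorem can only be applied on a dense subset of $M$. To extend the resulting isomorphism across the rest of $M$ we use irreducibility, which generically holds at every point.

We need the following standard form of transversality (see \cite[Chapter II]{GG} and \cite[Part I, Chapter 1]{GM}). A closed semialgebraic set has a Whitney stratification. Given a closed Whitney stratified subset of a $1$-jet space, the sections whose jets are transverse to it over a fixed compact set form an open dense set. The preimage of the subset under a transverse jet is nowhere dense if the codimension is positive, and empty if the codimension exceeds $n$.

\subsection{Unitary connections}

\begin{defn}
A connection of rank $r$ with curvature $F$ is \emph{regular} if
\begin{enumerate}
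\item for every $x\in M$, the coefficients of $F_x$ have no common invariant subspace other than $0$ and the whole fiber;
\item for a dense set of $x\in M$, the element $F_x$ has properties (a) and (b) of Theorem \ref{thm:point}, with $V=T_x^*M\otimes\C$.
\end{enumerate}
\end{defn}

These conditions do not depend on coordinates or frames.

\begin{lem}\label{lem:generic}
Let $n\geq n(r)$. On any Hermitian bundle of rank $r$, the regular unitary connections contain an open dense set. If $N\geq(r+1)(n+1)$, the maps $P:M\to Gr_r(\C^N)$ with $\nabla_P$ regular contain an open dense set.
\end{lem}
\begin{proof}
The space $\La^2\R^n\otimes\mathfrak u(r)$ is a real form of $\X$. So the complement of the open set in Theorem \ref{thm:point} meets it in a real algebraic set of positive codimension. Skew-Hermitian matrices preserving a subspace also preserve its orthogonal complement. Hence the reducible elements form a closed semialgebraic set of codimension at least
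\[
\min_{0<k<r}2k(r-k)\Big(\binom n2-1\Big)>n .
\]
In a chart and a unitary frame, the map from $1$-jets of connections to curvatures is a submersion. Apply transversality to the preimages of these two sets, over finitely many compact coordinate balls covering $M$. This proves the first claim.

The differential of $P$ at a point is a tuple $X_1,\dots,X_n\in\Hom(\C^r,\C^{N-r})$, and the curvature is $F_{ij}=X_i^*X_j-X_j^*X_i$. Where the combined map $X:\C^{rn}\to\C^{N-r}$ is injective, $X\mapsto X^*X$ is a submersion to the Hermitian matrices, so $X\mapsto F$ is a submersion. The non-injective $X$ have real codimension $2(N-r-rn+1)>n$, and an open dense set of maps avoids them. For these maps the same argument applies, using finitely many compact charts of $M\times Gr_r(\C^N)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $n\geq n(r)$, and let $\nabla$ be a regular connection on a bundle $E$ of rank $r$. Let $\nabla'$ be any connection on any complex bundle $E'$ over $M$. Then $Ch(\nabla')=Ch(\nabla)$ if and only if
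\[
(E',\nabla')\cong(E,\nabla)\otimes\lambda
\]
for a flat line bundle $\lambda$. If both connections are unitary, then $\lambda$ and the isomorphism can be taken unitary. In particular, these conclusions hold for an open dense set of unitary connections $\nabla$ on every Hermitian bundle of rank $r$.
\end{thm}
\begin{proof}
A flat twist does not change $Ch$. Conversely, suppose that the Chern forms agree. Their degree zero parts show that $E'$ has rank $r$. Let $F^T$ denote the transpose of $F$, acting on $E^*$, and put
\begin{align*}
\lambda_x&=\{g\in\Hom(E_x,E_x'):F'_xg=gF_x\},\\
\tilde\lambda_x&=\{g\in\Hom(E^*_x,E_x'):F'_xg=gF_x^T\}.
\end{align*}
Both $F_x$ and $F_x^T$ are irreducible. So nonzero elements of these spaces are invertible, and by Schur's lemma each space has dimension at most one. The sets $A=\{x:\lambda_x\neq0\}$ and $\tilde A=\{x:\tilde\lambda_x\neq0\}$ are closed. Their union is dense by (a), so it is all of $M$.

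Suppose that $\tilde A$ has an interior point. Near that point $\tilde\lambda$ is the kernel of a bundle map of constant rank, so it has a smooth nowhere vanishing section $g$. Write $g^{-1}\nabla'g=\nabla^*+\alpha$, where $\nabla^*$ is the dual connection. The left side has curvature $F^T$, while $\nabla^*$ has curvature $-F^T$. The two Bianchi identities give $[\alpha,F^T]=0$. Transposing and using (b), we see that $\alpha$ is scalar on a dense set, hence everywhere it is defined. But then $F^T=-F^T+d\alpha$, so $F$ is scalar. This contradicts irreducibility.

The open set $M\setminus A$ is contained in $\tilde A$, so it is empty. Thus $\lambda$ is a smooth line subbundle of $\Hom(E,E')$, and evaluation $E\otimes\lambda\to E'$ is an isomorphism. For a local nonvanishing section $g$ of $\lambda$, write $g^{-1}\nabla'g=\nabla+\alpha$. This connection has curvature $F$. As before, the Bianchi identities and (b) show that $\alpha$ is scalar, and then $d\alpha=0$. The covariant derivative of $g$ in $\Hom(E,E')$ is $g\alpha$. So that connection preserves $\lambda$ and is flat on it, and evaluation is an isomorphism of bundles with connection.

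If both connections are unitary, then $g^*g$ commutes with $F$, so it is scalar. The parallel metric $|g|^2=\Tr(g^*g)/r$ on $\lambda$ therefore makes evaluation unitary. The last statement is Lemma \ref{lem:generic}.
\end{proof}

By Proposition \ref{prop:flex}, the conclusion is false for every unitary connection when $2\leq n<2\log_2r+2$. So the least dimension from which the generic conclusion always holds is $2\log_2r+O(\log\log r)$.

\begin{ex}
Bundles of rank $r$ on $S^{2r+1}$ are classified by $\pi_{2r}(U(r))=\Z/r!$, and all of them are stably trivial. Suppose that $2r+1\geq n(r)$, which is true for all large $r$. Then the Chern form of a generic connection on one of these bundles is not the Chern form of any connection on any of the other $r!-1$.
\end{ex}

\subsection{Other structure groups}

Let $G$ be a compact Lie group with an invariant inner product on its Lie algebra. A connection on a principal $G$-bundle $Q$ has a characteristic $4$-form $\langle F\wedge F\rangle$.

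\begin{thm}\label{thm:G}
Let $n\geq6\dim G+4$. On every principal $G$-bundle $Q$ over $M$ there is an open dense set of connections with the following property. If a connection on a principal $G$-bundle $Q'$ has the same characteristic $4$-form, then there is a parallel isometric isomorphism of Lie algebra bundles $\ad Q\cong\ad Q'$ which carries $F$ to $F'$.
\end{thm}
\begin{proof}
Put $q=\dim G$. The non-surjective linear maps $\La^2\R^n\to\R^q$ have codimension $\binom n2-q+1>n$. As in Lemma \ref{lem:generic}, there is an open dense set of connections for which $F_x:\La^2T_xM\to(\ad Q)_x$ is onto for every $x$, and for which $F_x$ lies, in suitable coordinates, in the open set of Proposition \ref{prop:Q} for a dense set of $x$.

Take such a connection. By Proposition \ref{prop:Q} and continuity,
\[
\langle F'(v),F'(w)\rangle=\langle F(v),F(w)\rangle
\]
for all bivectors $v,w$ at every point. Since the inner product is positive and $F$ is onto, there is a unique smooth isometry $L:\ad Q\to\ad Q'$ with $F'=LF$.

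Write $L^{-1}\nabla'L=\nabla+\alpha$ on $\ad Q$. The Bianchi identities give $\alpha\wedge F=0$. In an orthonormal frame, this says that each row of $\alpha$ is an element of $V\otimes\g$ killed by $\tau_F$. By Lemma \ref{lem:low}, $\alpha$ vanishes on a dense set, and so $L$ is parallel. Comparing the curvatures of the two adjoint bundles gives $L[F(v),y]=[LF(v),Ly]$ for all $v$ and $y$. Since $F$ is onto, $L$ preserves brackets.
\end{proof}

For $G=SO(k)$, for instance, the first Pontryagin form alone determines the adjoint bundle and adjoint connection of a generic connection when $n\geq3k(k-1)+4$.

\subsection{$CS$-equivalence classes}

Identify $H^1(M;\Z/r)$ with the group of flat unitary line bundles whose $r$-th power is trivial as a flat bundle. Flat line bundles act on $\hat K^0(M)$ by tensor product. Let $\Gamma(E,\nabla)$ be the stabilizer of $[E,\nabla]$ in the finite group $H^1(M;\Z/r)$.

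\begin{thm}
Let $n\geq n(r)$.
\begin{enumerate}
\item If $\nabla$ is a regular unitary connection of rank $r$, then the rank $r$ representatives of $[E,\nabla]\in\hat K^0(M)$ are, up to isomorphism, exactly the twists $(E,\nabla)\otimes\lambda$ with $\lambda\in\Gamma(E,\nabla)$.
\item If $N\geq(r+1)(n+1)$, there is an open dense set of maps $P:M\to Gr_r(\C^N)$ with the following property. A map $P':M\to Gr_r(\C^{N'})$, for any $N'$, is $CS$-equivalent to $P$ in $BU\times\Z$ if and only if $(E_{P'},\nabla_{P'})\cong(E_P,\nabla_P)\otimes\lambda$ for some $\lambda\in\Gamma(E_P,\nabla_P)$.
\end{enumerate}
In particular, if $H^1(M;\Z/r)=0$, then the differential $K$-theory class of a generic unitary connection of rank $r$ determines the bundle and the connection up to isomorphism.
\end{thm}
\begin{proof}
Suppose that $[E',\nabla']=[E,\nabla]$. By Lemma \ref{lem:det} and Theorem \ref{thm:main}, we have $(E',\nabla')\cong(E,\nabla)\otimes\lambda$ with $\lambda$ flat and unitary. Taking determinants and using Lemma \ref{lem:det} again shows that $\lambda^{\otimes r}$ is trivial as a flat bundle. Hence $\lambda\in\Gamma(E,\nabla)$. The converse holds by the definition of $\Gamma(E,\nabla)$. Statement (2) follows from (1), Lemma \ref{lem:generic}, and the identification of the two models recalled in section 2.
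\end{proof}

\end{document}
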